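\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Limit laws on periodic orbits in higher rank]{Limit Laws of Ergodic Sums on Periodic Orbits under Specification in Higher Rank}
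\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\geqslant 4$ we determine all subsequential limit laws, at the central limit scaling, of ergodic sums on the periodic points of $\Z^d$ shifts of finite type with specification. They are the point masses and the laws with a normal factor. A single system exhibits all of them, although its measure of maximal entropy is unique, mixes exponentially and satisfies the central limit theorem. The cause is a source of fluctuation that exists only on periodic orbits and can reproduce any $\Z^{d-2}$ shift of finite type with a fixed point. For $d=2$ and $d=3$ it produces mixtures of normal distributions.
\end{abstract}
\maketitle

\section{Fluctuations on periodic orbits}\label{sec:intro}

Bowen proved that the periodic points of an expansive homeomorphism with specification equidistribute towards its unique measure of maximal entropy (\cite{Bow71, Bow74}). In hyperbolic dynamics the agreement goes one order further: ergodic sums over periodic orbits obey the same central limit theorem (CLT) as ergodic sums under that measure (see \cite{Lal87}). This is one reason why periodic orbits are used to compute statistical quantities.

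Denker, Senti and Zhang \cite{DSZ} asked how much of this picture follows from specification itself. They proved Lindeberg theorems on suitably chosen sets of periodic points and obtained mixtures of normal laws for a class of oscillating functions. Their method was later carried over to geodesic flows in \cite{TW21}. They also proposed to sort fluctuations by their origin. Besides a local and a global contribution, they left room for a further, unidentified one, caused by the way in which the periodic orbits are distributed.

Ruelle \cite{Rue73} extended specification to actions of $\Z^d$. The first half of the picture survives there: if the measure of maximal entropy is unique, the periodic points equidistribute towards it. Non-Gaussian fluctuations are familiar in higher rank, for instance in the critical Ising model (\cite{CGN16}) and in the dimer model on a torus (\cite{BdT09}). In those examples, however, the limiting measure has slowly decaying correlations. One might expect that once the measure of maximal entropy is unique and mixes exponentially, the periodic points inherit its CLT.

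We show that they do not. For every $d\geqslant2$ the periodic orbits carry a source of fluctuation of their own, and for $d\geqslant 4$ we determine exactly which limit laws can result. We work with shifts of finite type (SFTs) having Ruelle's periodic specification property, with local observables $f$, and with the uniform measure on the set $P_N(X)$ of \emph{all} points of period $N$ in every coordinate direction. The sum of $f$ over a period cube is denoted by $S^Nf$. A \emph{periodic limit law with exponent $\alpha$} is a weak limit of $N^{-\alpha}(S^Nf-c_N)$ along a subsequence, for some constants $c_N$. The CLT corresponds to $\alpha=d/2$.

Specification does impose one restriction, which comes from local randomness (see Theorem~\ref{thm:local}).

\begin{theoremA}
Let $X$ be a $\Z^d$ SFT with specification and let $f$ be local. Every periodic limit law with exponent $d/2$ is a point mass or has the form $\cN(0,\sigma^2)*\rho$, where $\sigma>0$ and $\rho$ is a probability measure on $\R$.
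\end{theoremA}

The main construction places a system of rank $d-2$, which need not have any mixing property, inside the periodic points of a system with specification. The measure of maximal entropy does not detect it (see Theorem~\ref{thm:sim}).

\begin{theoremB}
Let $d\geqslant2$, let $Y$ be a $\Z^{d-2}$ SFT with a fixed point and let $g\neq0$ be a local function on $Y$. There are a $\Z^d$ SFT $X$ with specification, a local function $f$ on $X$ and constants $\sigma,\tau>0$ with the following properties.
\begin{enumerate}
\item $X$ has a unique measure of maximal entropy $\mu$. It is exponentially mixing, and every local function satisfies the CLT under $\mu$. The function $f$ has mean $0$ and asymptotic variance $\sigma^2$.
\item For odd $N\geqslant 3$ there is a map $\pi_N\colon P_N(X)\to P_N(Y)$, all of whose fibres have the same size, such that
$$S^Nf=\tau_N\,N\,(S^Ng)\circ\pi_N+N^{d/2}R_N .$$
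Here $\tau_N\to\tau$, and the law of $R_N$ on $\pi_N^{-1}(y)$ tends to $\cN(0,\sigma^2)$ uniformly in $y$.
\end{enumerate}
\end{theoremB}

When $d\geqslant4$ the system $Y$ can perform computations. This yields our main result, the converse of Theorem~A (see Theorem~\ref{thm:universal} and Corollary~\ref{cor:class}).

\begin{theoremC}
Let $d\geqslant4$. There is one $\Z^d$ SFT with specification and one local function, satisfying {\rm(1)} of Theorem~B, such that for every probability measure $\rho$ on $\R$:
\begin{enumerate}
\item[(a)] $\cN(0,\sigma^2)*\rho$ is a periodic limit law with exponent $d/2$;
\item[(b)] $\rho$ is a periodic limit law with exponent $\alpha$, for every rational $\alpha\in(d/2,d-1)$.
\end{enumerate}
Hence the laws listed in Theorem~A are exactly those that occur in rank $d$.
\end{theoremC}

The same construction shows that for $d\geqslant4$ no algorithm can decide whether the CLT holds on periodic points (see Corollary~\ref{cor:undec}). In the two remaining ranks we obtain mixtures of normal laws along the full sequence of odd periods (see Corollary~\ref{cor:low}).

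\begin{theoremD}
There are SFTs with specification and local functions, satisfying {\rm(1)} of Theorem~B, for which $N^{-d/2}S^Nf$ converges along odd $N$
\begin{enumerate}
\item[(a)] for $d=2$, to a finite mixture of translates of $\cN(0,\sigma^2)$, and the laws so obtained are dense among all probability measures on $\R$;
\item[(b)] for $d=3$, to a mixture of centered normal laws with different variances, or to a normal law with variance larger than $\sigma^2$.
\end{enumerate}
\end{theoremD}

We do not obtain a complete list of limit laws for $d=2,3$. In all our examples the even periods satisfy the ordinary CLT.

Several ingredients are classical. The proof of Theorem~A uses conditioning on corridors, as in \cite{DT77}, and is close in spirit to the independent sets of \cite{DSZ}. The idea that an odd period can force an interface in the Ising model goes back to Onsager's computation of the surface tension (\cite{Ons44}). Burton and Steif \cite{BS94} turned low temperature Gibbs states into measures of maximal entropy by giving symbols multiplicities. That the Ising contours behave better than the spins is the theme of \cite{RS22}. Cup products of cochains are familiar from topological gauge theory (\cite{DW90}), and computations in periodic tilings from \cite{GK72, JV15}. The new step is to use cup products to impose arbitrary nearest neighbor rules on the homology classes of interfaces in parallel planes. These rules are vacuous in $\Z^d$, so they do not interfere with specification, but they are binding on a torus of odd side.

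\textbf{Structure of the paper.}
Section~\ref{sec:def} contains the definitions, two examples and the facts about cochains that we need. In Section~\ref{sec:local} we prove Theorem~A. In Section~\ref{sec:ising} we prove a CLT for Ising contours in a prescribed homology class. Section~\ref{sec:periodic} contains the construction and the proof of Theorem~B. Theorems~C and~D are deduced in Section~\ref{sec:appl}, and Section~\ref{sec:var} gives the resulting decomposition of the variance.

\section{Notations and definitions}\label{sec:def}

Let $X$ be a non-empty $\Z^d$ SFT with shift maps $T^v$, $v\in\Z^d$. A function on $X$ is \emph{local} if it depends on finitely many coordinates. Put
$$P_N(X):=\{x\in X\colon T^vx=x\text{ for all }v\in N\Z^d\},\qquad S^Nf:=\sum_{v\in[0,N)^d}f\circ T^v .$$
Finite sets such as $P_N(X)$ always carry the uniform measure. A $\Z^0$ SFT is a non-empty finite set $Y$, with $P_N(Y)=Y$ and $S^Ng=g$. After a higher block recoding, an SFT is given by nearest neighbor rules and a given local function depends only on the symbol at the origin.

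Distances in $\Z^d$ refer to the maximum norm. We write $\cN(m,\sigma^2)$ for the normal law and $\Rightarrow$ for weak convergence. The letters $c,C$ denote positive constants which may change from line to line, except where $c$ is explicitly a cochain.

\begin{definition}[Periodic Limit Law]
A probability measure $\rho$ on $\R$ is a periodic limit law of $(X,f)$ with exponent $\alpha$ if there are $N_j\to\infty$ and $c_j\in\R$ such that $N_j^{-\alpha}(S^{N_j}f-c_j)\Rightarrow\rho$ on $P_{N_j}(X)$.
\end{definition}

\begin{definition}[Exponential Mixing]
A random field on $\Z^d$ is exponentially mixing if, for all $A,B\subset\Z^d$ with $A$ finite, the joint law of its restrictions to $A$ and $B$ is within $C|A|e^{-c\operatorname{dist}(A,B)}$ in total variation of the product of their laws.
\end{definition}

By Bolthausen's theorem \cite{Bol82}, every local function $f$ of a stationary, finitely valued, exponentially mixing field satisfies the CLT:
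$$N^{-d/2}(S^Nf-N^d\E f)\Rightarrow\cN(0,\sigma^2),\qquad \sigma^2=\sum_v\operatorname{Cov}(f,f\circ T^v)\geqslant0 .$$

\subsection{Specification}

We use the periodic, or strong, form of specification (see \cite{Rue73, LS99}), with arbitrary finite shapes.

\begin{definition}[Specification]\label{def:spec}
$X$ has specification if there is $R$ with the following property. Let $\Lambda\subset\Z^d$ be a subgroup of finite index, let $x_1,\dots,x_r\in X$, and let $A_1,\dots,A_r$ be finite sets whose translates $A_i+\lambda$, for distinct pairs $(i,\lambda)$ with $\lambda\in\Lambda$, are at distance greater than $R$ from each other. Then some $\Lambda$-periodic point of $X$ agrees with $x_i$ on $A_i$ for every $i$.
\end{definition}

Taking $\Lambda$ sparse, any two finite patterns of $X$ at distance greater than $R$ occur together in a point of $X$. This weaker property is \emph{strong irreducibility}. Definition~\ref{def:spec} is the analogue of global specification in \cite{DSZ}, and the finite type condition plays the role of local specification.

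\subsection{Examples}

\subsubsection*{Example 1}
The image of a full shift under a block map of radius $n$ has specification with $R=2n$. Indeed, choose preimages of the $x_i$, copy them $\Lambda$-periodically onto the disjoint $n$-neighborhoods of the sets $A_i+\lambda$, fill the remaining sites with one symbol and apply the block map.

\subsubsection*{Example 2}
For $d=1$ an SFT with specification is mixing. After recoding, $\sum_{P_N(X)}e^{tS^Nf}$ is the trace of the $N$-th power of a primitive matrix which depends analytically on $t$. The Perron--Frobenius theorem then gives the CLT on $P_N(X)$, with the mean and variance of the measure of maximal entropy. So in rank one only normal laws and point masses occur.

\subsection{Planar cochains}

Let $\F=\Z/2\Z$. A \emph{potential} is a map $\phi\colon\Z^2\to\F$. A \emph{cochain} is a pair $a=(a_1,a_2)$ of such maps, where $a_i(u)$ is attached to the edge from $u$ to $u+e_i$. Define cochains $\delta\phi$, $\phi a$, $a\phi$ and $\F$-valued functions $\delta a$, $a\cup b$ by
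\begin{gather*}
(\delta\phi)_i(u)=\phi(u)+\phi(u+e_i),\quad (\phi a)_i(u)=\phi(u)a_i(u),\quad (a\phi)_i(u)=a_i(u)\phi(u+e_i),\\
\delta a(u)=a_1(u)+a_2(u+e_1)+a_1(u+e_2)+a_2(u),\\
(a\cup b)(u)=a_1(u)b_2(u+e_1)+a_2(u)b_1(u+e_2).
\end{gather*}
A cochain $a$ is \emph{closed} if $\delta a=0$. This holds exactly when $a=\delta\phi$ for some $\phi$. If $a$ is also finitely supported, then $\phi$ can be chosen finitely supported. Expanding both sides shows that for closed $a,b$
\begin{equation}\label{eq:leibniz}
\delta\phi\cup b=\delta(\phi b),\qquad a\cup\delta\phi=\delta(a\phi).
\end{equation}
The \emph{class} of an $N$-periodic closed cochain is
$$[a]=([a]_1,[a]_2):=\Big(\sum_{j=0}^{N-1}a_1(je_1),\ \sum_{j=0}^{N-1}a_2(je_2)\Big)\in\F^2 .$$
The constant cochains $\xi:=(1,0)$ and $\eta:=(0,1)$ have classes $(N,0)$ and $(0,N)$ modulo $2$. They satisfy $\xi\cup\xi=0$ and $\xi\cup\eta=\eta\cup\xi=1$.

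\begin{proposition}\label{prop:torus}
Let all cochains and functions be $N$-periodic, and let $\sum$ denote the sum in $\F$ over a period square.
\begin{enumerate}
\item Each class contains $2^{N^2-1}$ closed cochains.
\item For closed $a,b$ one has $\sum a\cup b=[a]_1[b]_2+[a]_2[b]_1$.
\item Given a function $\omega$, the number of cochains $c$ with $\delta c=\omega$ is $2^{N^2+1}$ if $\sum\omega=0$, and $0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
A closed cochain has class $0$ exactly when its two potentials are periodic. The class $(h_1,h_2)$ contains the cochain $a_i(u)=h_i\one_{N\Z}(u_i)$. This proves (1). Therefore the image of $\delta$ on cochains has dimension $2N^2-(N^2+1)=N^2-1$. It is contained in $\{\sum\omega=0\}$, which proves (3). By \eqref{eq:leibniz}, the sum $\sum a\cup b$ depends only on the two classes, and (2) is immediate for the representatives above.
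\end{proof}

\section{The local source of fluctuation}\label{sec:local}

Specification produces a positive density of places at which a periodic point can be changed independently. No mixing assumption on a measure is needed.

\begin{theorem}\label{thm:local}
Let $X$ be a $\Z^d$ SFT with specification and let $f$ be local. Either $S^Nf$ is constant on $P_N(X)$ for every $N$, or there is $\sigma>0$ such that every periodic limit law with exponent $d/2$ has the form $\cN(0,\sigma^2)*\rho$.
\end{theorem}

\begin{proof}
Assume that the rules are nearest neighbor and that $f$ depends on one symbol. If the first alternative fails, there are periodic points $x,x'$ on which $f$ has different averages. By strong irreducibility we can insert the restriction of $x'$ to a cube of side $n$ into $x$, changing $x$ only within distance $R$ of the cube. The sum of $f$ changes by at least $cn^d-Cn^{d-1}$ in absolute value. Taking $n$ large, we obtain two patterns $w,w'$ of $X$ on a cube $Q$ which agree on the boundary layer of $Q$ and whose $f$-sums differ by some $2\Delta\ne0$. They may be exchanged wherever one of them occurs.

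Let $Q'$ be the $(R+1)$-neighborhood of $Q$. For large $N$, fix at least $cN^d$ disjoint translates of $Q'$ in $(\Z/N\Z)^d$. Condition a point of $P_N(X)$ on all sites outside the interiors of these cubes. The interiors are then independent, and each is uniform among its legal fillings. By strong irreducibility at least one legal filling has $w$ in its center, so this happens with probability bounded below. By the law of large numbers there is $\kappa>0$ such that the set $G_N$ of points in which at least $n_N:=\lfloor\kappa N^d\rfloor$ of the centers show $w$ or $w'$ has probability tending to $1$.

Order the cubes. The group $\F^{n_N}$ acts freely on $G_N$ by exchanging $w$ and $w'$ in the first $n_N$ such centers. Hence on $G_N$
$$S^Nf=\Delta(\varepsilon_1+\dots+\varepsilon_{n_N})+V_N,$$
where $V_N$ is constant on orbits and the $\varepsilon_i$ are independent uniform signs, independent of $V_N$. The first term divided by $N^{d/2}$ tends to $\cN(0,\kappa\Delta^2)$. If $N^{-d/2}(S^Nf-c_N)$ converges along a subsequence, then $N^{-d/2}(V_N-c_N)$ is tight along it. Any of its limit points serves as $\rho$.
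\end{proof}

\section{A CLT for contours on a torus}\label{sec:ising}

Consider the planar Ising model with spins $\phi\colon\Z^2\to\F$, in which every edge with $\delta\phi=1$ has weight $q=e^r$. Throughout, $q$ is smaller than a suitable absolute constant, so the temperature is low. Let $\lambda$ be the law of the contours $\delta\phi$ in the plus phase.

For an $N$-periodic cochain $a$, let $|a|$ be the number of edges per period on which $a=1$. For $h\in\F^2$ put
$$Z_h:=\sum_{a\text{ closed},\ [a]=h}q^{|a|}.$$
Define $\gamma(t)>0$ and Onsager's pressure $p(r)$ by
$$\cosh\gamma(t)=\frac{(1+q^2)^2}{2q(1-q^2)}-\cos t,\qquad p(r)=\frac12\log\big(q(1-q^2)\big)+\frac1{4\pi}\int_0^{2\pi}\gamma(t)\,dt .$$
One has $e^{\gamma(0)}=\frac{1-q}{q(1+q)}$, and $p$ is a power series $q^4+O(q^6)$. Thus
\begin{equation}\label{eq:constants}
v:=p''(r)=16q^4+O(q^6)>0,\qquad \tau:=-\frac{d\gamma(0)}{dr}=1+\frac{2q}{1-q^2}.
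\end{equation}

We use four classical facts.
\begin{enumerate}
\item[(I1)] Every Gibbs measure is a convex combination of the plus and minus phases (\cite{Aiz80, Hig81}). In particular $\delta\phi$ has law $\lambda$ under every Gibbs measure.
\item[(I2)] The plus phase is exponentially mixing.
\item[(I3)] Under $\lambda$, the number of indices $i\in\{1,2\}$ with $a_i(0)=1$ has mean $p'(r)$ and asymptotic variance $p''(r)$. This follows from the low temperature expansion (see \cite[Chapter 5]{FV17}).
\item[(I4)] Kaufman's formula (\cite{Kau49}; see \cite{Cim10} for the form with homology classes): for $N\geqslant3$ and $\epsilon,\epsilon'\in\{\pm1\}$, the quantity
$$D_{\epsilon\epsilon'}:=Z_{00}-\epsilon Z_{10}-\epsilon'Z_{01}-\epsilon\epsilon'Z_{11}$$
is given by
$$D_{\epsilon\epsilon'}=\prod_{e^{iNs}=\epsilon}\ \prod_{e^{iNt}=\epsilon'}\big((1+q^2)^2-2q(1-q^2)(\cos s+\cos t)\big)^{1/2},$$
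where $s,t\in[0,2\pi)$.
\end{enumerate}
We recall why (I2) holds in the form defined above. Let $U$ be the set of sites at distance less than $m$ from $A$. Given the spins outside $U$, the law in $U$ is stochastically dominated by the law with plus boundary condition. The mean total variation distance between these two laws on $A$ is therefore at most the sum, over $u\in A$, of the mean differences between their probabilities of a plus at $u$. By the Peierls estimate, with probability $1-O(e^{-cm})$ a circuit of pluses surrounds $u$ at distance less than $m$. Conditioning on the outermost such circuit and using monotonicity shows that each difference is $O(e^{-cm})$.

Draw $a$ from the class $h$ with probability $q^{|a|}/Z_h$, and put $L^h_N:=|a|-N^2p'(r)$. A contour configuration of class $10$ contains an interface which winds around the torus. Its length has the same order as the standard deviation of $|a|$.

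\begin{proposition}\label{prop:ising}
As $N\to\infty$,
$$L^{00}_N/N\Rightarrow\cN(0,v),\qquad L^{10}_N/N\Rightarrow\cN(\tau,v),$$
with convergence of all moments. Moreover $\E L^{00}_N$ and $(Z_{10}+Z_{01}+Z_{11})/Z_{00}$ are $O(e^{-cN})$.
\end{proposition}

\begin{proof}
All estimates below are uniform for $r$ in compact sets. Since
$$\prod_{e^{iNs}=\epsilon}(2\cosh\gamma-2\cos s)=e^{N\gamma}(1-\epsilon e^{-N\gamma})^2,$$
(I4) gives
$$D_{\epsilon\epsilon'}=\big(q(1-q^2)\big)^{N^2/2}\prod_{e^{iNt}=\epsilon'}e^{N\gamma(t)/2}\big(1-\epsilon e^{-N\gamma(t)}\big).$$
Riemann sums of the periodic analytic function $\gamma$ converge exponentially fast. Hence
$$D_{\epsilon\epsilon'}=e^{N^2p}(1+\zeta_{\epsilon'})\prod_{e^{iNt}=\epsilon'}\big(1-\epsilon e^{-N\gamma(t)}\big),$$
where $\zeta_{\epsilon'}=O(e^{-cN})$ does not depend on $\epsilon$. In particular all four $D_{\epsilon\epsilon'}$ are $e^{N^2p}(1+O(e^{-cN}))$, and
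\begin{equation}\label{eq:Z00}
Z_{00}=\frac14\sum_{\epsilon,\epsilon'}D_{\epsilon\epsilon'}=e^{N^2p}\big(1+O(e^{-cN})\big).
\end{equation}
The last assertion follows, because $Z_{10}+Z_{01}+Z_{11}=Z_{00}-D_{++}$.

For non-negative numbers with $\sum y_j\to0$ one has $\prod(1+y_j)-\prod(1-y_j)\sim2\sum y_j$. Also $\gamma$ has its unique minimum at $0$, with $\gamma''(0)=1/\sinh\gamma(0)$. Laplace's method therefore gives
\begin{equation}\label{eq:Z10}
\begin{split}
Z_{10}=-\frac14\sum_{\epsilon,\epsilon'}\epsilon D_{\epsilon\epsilon'}
&\sim \frac{e^{N^2p}}2\sum_{e^{2iNt}=1}e^{-N\gamma(t)}\\
&\sim e^{N^2p-N\gamma(0)}\sqrt{\frac{N\sinh\gamma(0)}{2\pi}} .
\end{split}
\end{equation}
For real $\theta$,
$$\E\, e^{\theta L^h_N/N}=e^{-\theta Np'(r)}\,\frac{Z_h(r+\theta/N)}{Z_h(r)} .$$
By \eqref{eq:Z00} and \eqref{eq:Z10} this tends to $e^{v\theta^2/2}$ for $h=00$, and to $e^{\tau\theta+v\theta^2/2}$ for $h=10$. Convergence of the laws and of their moments follows.

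Finally, $\log Z_{00}$ is convex in $r$, and its derivative is the mean of $|a|$. Bounding the derivative by the two difference quotients with step $b$ and using \eqref{eq:Z00}, we get $\E L^{00}_N=O(N^2b+e^{-cN}/b)$. Take $b=e^{-cN/2}$.
\end{proof}

\section{The periodic source of fluctuation}\label{sec:periodic}

Let $k=d-2\geqslant0$. We regard $\Z^d=\Z^2\times\Z^k$ as a family of planes indexed by $z\in\Z^k$. Let $Y\subset\cA^{\Z^k}$ be a nearest neighbor SFT which contains the constant configuration with symbol $s_0$, and let $g\colon\cA\to\R$ be non-zero. Let $\cF$ consist of
\begin{itemize}
\item the triples $(s,s',e)$, with $e$ a basis vector of $\Z^k$, for which the pattern $y_z=s$, $y_{z+e}=s'$ is forbidden in $Y$;
\item the triples $(s,s',0)$ with $s\neq s'$.
\end{itemize}
Fix a large integer $M$ and use Section~\ref{sec:ising} with $q=1/M$.

\begin{definition}[The System $X$]\label{def:X}
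A point of $X$ consists of the following data in each plane $z\in\Z^k$.
\begin{enumerate}
\item For each $s\in\cA$, two closed cochains $a^s_z$ and $b^s_z$.
\item For each $s\in\cA$ and each edge on which $a^s_z=0$, a color in $\{1,\dots,M\}$.
\item For each function $\omega$ in the following list, a cochain $c^\omega$ with $\delta c^\omega=\omega$:
\begin{align}
&a^s_z\cup\xi, && s\in\cA,\label{eq:c1}\\
&a^s_z\cup\eta+b^s_z\cup\xi, && s\in\cA,\label{eq:c2}\\
&\Big(\xi+\sum_{s\in\cA} a^s_z\Big)\cup\eta,\label{eq:c3}\\
&a^s_z\cup b^{s'}_{z+e}, && (s,s',e)\in\cF.\label{eq:c4}
\end{align}
\end{enumerate}
\end{definition}

The data on the edges from $u$ to $u+e_1$ and $u+e_2$ in the plane $z$ are stored at the site $(u,z)$. All the conditions are local, so $X$ is an SFT. Put
$$f:=\sum_{s\in\cA}g(s)\Big(\#\{i\colon (a^s_0)_i(0)=1\}-p'(r)\Big),\qquad \sigma^2:=v\sum_{s\in\cA}g(s)^2 .$$

\begin{proposition}\label{prop:spec}
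$X$ is a factor of a full shift. In particular it has specification.
\end{proposition}

\begin{proof}
By \eqref{eq:leibniz}, for constant cochains $\kappa,\kappa'$ and any potentials $\phi,\psi$,
\begin{equation}\label{eq:primitive}
(\kappa+\delta\phi)\cup(\kappa'+\delta\psi)=\kappa\cup\kappa'+\delta\big(\phi(\kappa'+\delta\psi)+\kappa\psi\big).
\end{equation}
Take arbitrary potentials $\phi^s_z,\psi^s_z,\chi^\omega$ and arbitrary colors on all edges. Set
$$a^s_z=\delta\phi^s_z+\one_{\{s=s_0\}}\xi,\qquad b^s_z=\delta\psi^s_z+\one_{\{s=s_0\}}\eta ,$$
and erase the colors where $a^s_z=1$. By \eqref{eq:primitive}, each $\omega$ is a constant plus $\delta C^\omega$, where $C^\omega$ is given by a block map of the potentials. The constants vanish. For \eqref{eq:c1}--\eqref{eq:c3} this follows from $\xi\cup\xi=0$, $\xi\cup\eta+\eta\cup\xi=0$ and $\xi+\xi=0$. For \eqref{eq:c4} it holds because no triple $(s_0,s_0,e)$ lies in $\cF$. So $c^\omega:=C^\omega+\delta\chi^\omega$ completes a point of $X$. This block map is onto, since every closed cochain on $\Z^2$ has a potential. Now apply Example~1.
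\end{proof}

\begin{proposition}\label{prop:mme}
$X$ has a unique measure of maximal entropy $\mu$, and $\mu$ is exponentially mixing. Under $\mu$ the function $f$ has mean $0$ and asymptotic variance $\sigma^2$.
\end{proposition}

\begin{proof}
Let $\mu$ be a measure of maximal entropy. Given the configuration outside a finite set, $\mu$ is uniform on the legal fillings (see \cite{BS94}). So $\mu$ is preserved by every Borel bijection between subsets of $X$ which changes only a fixed finite set of sites. We identify $\mu$ one field at a time. Below, $\phi$ is a finitely supported potential.

Adding $\delta\phi$ to one $c^\omega$ is such a bijection, and the cochains $\delta\phi$ are dense in the compact group of closed cochains. Hence, given all the other data, the $c^\omega$ are independent and Haar distributed on the solution sets of $\delta c^\omega=\omega$.

If $\delta\phi$ is added to one $a^s_z$ or one $b^s_z$, then by \eqref{eq:leibniz} the equations $\delta c^\omega=\omega$ are restored by adding finitely supported cochains to finitely many $c^\omega$. The added cochains do not depend on the fields $c^\omega$. Applied to $b^s_z$, this shows that the $b^s_z$ are independent and Haar distributed, independently of the $a^s_z$ and the colors. Applied to $a^s_z$, it shows that the joint law of the $a^s_z$ and the colors again has uniform conditional distributions on finite sets.

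Thus the colors are independent and uniform given the $a^s_z$. Sum over the colors, and condition on all the $a^{s'}_{z'}$ other than $a^s_z$. The conditional distributions of $a^s_z$ on finite sets then give weight $q=1/M$ to each edge with value $1$. Choosing one of the two potentials of $a^s_z$ by a fair coin yields a Gibbs measure of the Ising model. By (I1) the conditional law of $a^s_z$ is $\lambda$. So the $a^s_z$ are independent with law $\lambda$, and $\mu$ is unique.

This description gives a way to sample $\mu$. Take independent plus phases $\phi^s_z$, and independent uniform potentials $\psi^s_z,\chi^\omega$ and colors. Put $a^s_z=\delta\phi^s_z$ and $b^s_z=\delta\psi^s_z$. By \eqref{eq:primitive}, each $\omega$ is a constant plus $\delta C^\omega$ with $C^\omega$ given by a block map. Let $c^\omega=C^\omega+\delta\chi^\omega$, and add the fixed cochain $u\mapsto(0,u_1\bmod 2)$ if the constant is $1$. The symbol at any site then depends only on the inputs within a bounded distance. The input field is exponentially mixing by (I2), since total variation distances are subadditive over independent components. So $\mu$ is exponentially mixing. The last assertion follows from (I3).
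\end{proof}

On $\Z^2$ the equations $\delta c^\omega=\omega$ can always be solved, and this is why the statistics of $f$ under $\mu$ do not depend on the rules of $Y$. On a torus they cannot always be solved. The next theorem, together with the two propositions above and Bolthausen's theorem, proves Theorem~B.

\begin{theorem}\label{thm:sim}
Let $\tau_N:=(\E L^{10}_N-\E L^{00}_N)/N$, so that $\tau_N\to\tau$.
\begin{enumerate}
\item For odd $N\geqslant3$ there is a map $\pi_N\colon P_N(X)\to P_N(Y)$, all of whose fibres have the same size, with the following property. Define $R_N$ by
$$S^Nf=\tau_NN\,(S^Ng)\circ\pi_N+N^{d/2}R_N .$$
Then the mean of $R_N$ on $\pi_N^{-1}(y)$ does not depend on $y$ and tends to $0$. Its variance tends to $\sigma^2$ and its law tends to $\cN(0,\sigma^2)$, uniformly in $y$.
\item Along even $N$ one has $N^{-d/2}S^Nf\Rightarrow\cN(0,\sigma^2)$ on $P_N(X)$.
\end{enumerate}
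\end{theorem}

\begin{proof}
In a point of $P_N(X)$ all cochains are $N$-periodic and $z$ ranges over $(\Z/N\Z)^k$. By Proposition~\ref{prop:torus}(3), given closed cochains $a^s_z,b^s_z$ can be completed by periodic $c^\omega$ exactly when every $\omega$ has sum zero, and the number of completions is then always the same. Also
\begin{equation}\label{eq:sum}
S^Nf=\sum_z\sum_{s\in\cA}g(s)\big(|a^s_z|-N^2p'(r)\big).
\end{equation}

(1) For odd $N$ we have $[\xi]=(1,0)$ and $[\eta]=(0,1)$. By Proposition~\ref{prop:torus}(2), the sums of \eqref{eq:c1}--\eqref{eq:c3} vanish exactly when
$$[a^s_z]_2=0,\qquad [b^s_z]_2=[a^s_z]_1,\qquad \sum_s[a^s_z]_1=1\quad\text{in }\F .$$
Given these relations, the sums of \eqref{eq:c4} vanish exactly when
$$[a^s_z]_1\,[a^{s'}_{z+e}]_1=0\qquad\text{for all }(s,s',e)\in\cF .$$
The triples with $e=0$ show that for each $z$ exactly one symbol $s=y_z$ has $[a^s_z]_1=1$. The other triples say that $y\in P_N(Y)$. We let $\pi_N$ send the given point to $y$.

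Conversely, for any $y\in P_N(Y)$ the fibre $\pi_N^{-1}(y)$ is described as follows. The cochain $a^s_z$ is arbitrary in the class $10$ if $s=y_z$, and arbitrary in the class $00$ otherwise. It has $M^{2N^2}q^{|a^s_z|}$ colorings. Each $b^s_z$ is arbitrary in a union of two classes, and the number of choices of the $c^\omega$ is constant. So the size of the fibre is a constant times $(Z_{10}Z_{00}^{|\cA|-1})^{N^k}$, whatever $y$ is. Moreover, on the fibre the variables $|a^s_z|-N^2p'(r)$ are independent. They are distributed as $L^{10}_N$ if $s=y_z$, and as $L^{00}_N$ otherwise.

Let $W^s_z$ be $|a^s_z|/N$ minus its mean on the fibre. Then \eqref{eq:sum} gives
$$R_N=N^{-k/2}\sum_{z}\sum_sg(s)W^s_z+N^{k-d/2}\,\E L^{00}_N\sum_sg(s).$$
The last term does not depend on $y$ and tends to $0$, by Proposition~\ref{prop:ising}. Each $W^s_z$ has one of two laws, and both converge to $\cN(0,v)$ with all moments. So the variance of $R_N$ tends to $\sigma^2$, uniformly in $y$. If $k=0$, the sum has $|\cA|$ independent terms, each asymptotically normal. If $k\geqslant1$, the third absolute moments of the normalized terms add up to $O(N^{-k/2})$ uniformly in $y$, and Lyapunov's theorem applies.

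(2) For even $N$ we have $[\xi]=[\eta]=0$, so only \eqref{eq:c4} restricts the classes. When all $[a^s_z]$ vanish there is no restriction on the $b^s_z$, so their number is then as large as possible. Hence the probability that some $[a^s_z]$ is non-zero is at most
$$\Big(1+\frac{Z_{10}+Z_{01}+Z_{11}}{Z_{00}}\Big)^{|\cA|N^k}-1,$$
which tends to $0$ by Proposition~\ref{prop:ising}. On the complementary event the variables $|a^s_z|-N^2p'(r)$ are independent copies of $L^{00}_N$, and we conclude as in (1).
\end{proof}

\section{Applications: the possible limit laws}\label{sec:appl}

By Theorem~\ref{thm:sim}, $\pi_N$ is uniformly distributed on $P_N(Y)$ and $R_N$ is asymptotically independent of it. It remains to choose $Y$. We begin with ranks two and three.

\begin{corollary}\label{cor:low}
Let $t_1,\dots,t_m\in\R$ be not all zero. For a suitable choice of $(Y,g)$, the law of $N^{-d/2}S^Nf$ on $P_N(X)$ converges along odd $N$ to
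$$\frac1m\sum_{j=1}^m\cN(\tau t_j,\sigma^2)\quad\text{if }d=2,\qquad\qquad \frac1m\sum_{j=1}^m\cN(0,\sigma^2+\tau^2t_j^2)\quad\text{if }d=3 .$$
The laws obtained for $d=2$ are dense among the probability measures on $\R$.
\end{corollary}

\begin{proof}
For $d=2$ take $Y=\{1,\dots,m\}$ and $g(j)=t_j$. By \eqref{eq:constants}, $\tau\to1$ and $\sigma\to0$ as $M\to\infty$, which gives the density. For $d=3$ let $Y$ be a disjoint union of $m$ full shifts on two symbols, with $g=\pm t_j$ on the two symbols of the $j$-th shift. Then $N^{-1/2}S^Ng\Rightarrow\frac1m\sum_j\cN(0,t_j^2)$ on $P_N(Y)$.
\end{proof}

From now on $k=d-2\geqslant2$. We build a system $Y$ whose periodic points compute, from their own period, the values that $S^Ng$ is allowed to take.

Consider words $\#\,\varepsilon^{\ell}\,0^{\,n-1-\ell}$ of length $n\geqslant2$, where $\varepsilon\in\{+,-\}$. Call a set $\cL$ of such words \emph{fast} if membership can be decided from $\varepsilon$ and the binary expansions of $n$ and $\ell$, in time polynomial in $\log n$.

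For a fast set there is a one-dimensional cellular automaton with the following behavior. Start it on the periodic repetition of a word of length $n$ over $\{\#,+,-,0\}$, whose first letter is its only $\#$. If the word is not in $\cL$, the cells marked $\#$ never enter an accepting state. If it is in $\cL$ and $n$ is large, they are in an accepting state at time $n-1$. To see this, let the letters travel to the $\#$ at unit speed. There the form of the word is checked and two binary counters are incremented. After $n+O(\log n)$ steps the counters hold $n$ and $\ell$, and the automaton runs the decision procedure for $(\log n)^{O(1)}$ further steps. Make acceptance permanent, and merge two steps into one.

\begin{proposition}\label{prop:Y}
For every fast set $\cL$ one can construct a $\Z^k$ SFT $Y$ with a fixed point, a local function $g$, and a class of periodic points of $Y$, called regular, with the following properties.
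\begin{enumerate}
\item Each regular point of $P_N(Y)$ carries a word $\#\,\varepsilon^\ell\,0^{\,n-1-\ell}\in\cL$ with $n\mid N$, and at this point $S^Ng=\varepsilon(\ell N/n)^k$.
\item For large $N$, all words of length $N$ in $\cL$ are carried by equally many regular points of $P_N(Y)$.
\item As $N\to\infty$ through lengths of words in $\cL$, the proportion of regular points in $P_N(Y)$ tends to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
A point of $Y$ has layers $w^1,\dots,w^k$ with values in $\{\#,+,-,0\}$, where $w^i$ depends only on $z_i$. For $2\leqslant i\leqslant k$ it has two layers with values in $\{0,1\}$: a layer $m^i$ which depends only on $z_1-z_i$, and a layer $\beta^i$ which depends only on $(z_1,z_i)$. Finally, it has a layer of states of the automaton, which depends only on $(z_1,z_2)$. These dependences are local rules. We add the following ones.
\begin{enumerate}
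\item[(R1)] If $m^i(z_1-z_i)=1$, then $w^1(z_1)=w^i(z_i)$. If $w^1(z_1)=w^i(z_i)=\#$, then $m^i(z_1-z_i)=1$.
\item[(R2)] As integers, $\beta^i(z_1+1,z_i)-\beta^i(z_1,z_i)=\one_{\{w^1(z_1)=\#\}}-m^i(z_1-z_i)$.
\item[(R3)] If $w^2(z_2)=\#$, row $z_2$ of the automaton layer is the input $w^1$. Otherwise it is the image of row $z_2-1$ under the automaton. If $w^1(z_1)=w^2(z_2+1)=\#$, the state at $(z_1,z_2)$ is accepting.
\item[(R4)] Every site $z$ with $w^1(z_1)=\#$ carries an arbitrary label in $\{1,\dots,K\}$.
\end{enumerate}
We adjoin an isolated fixed point on a new symbol. Let $g=\pm1$ if all the $w^i(0)$ equal $\pm$, and $g=0$ otherwise. Call a periodic point regular if $w^1$ contains a $\#$.

Consider a regular point of period $N$. Summing (R2) over a period shows that $m^i\not\equiv0$. By (R1), $w^i$ is a translate of $w^1$, so $w^i(j)=\#$ for some $j$. If $w^1(j')=\#$, then (R1) gives $w^1(\cdot+j')=w^i(\cdot+j)$. Thus the difference of any two positions of $\#$ in $w^1$ is a period of $w^1$. So $w^1$ is the repetition of a word with a single $\#$, of some length $n\mid N$. By (R3) this word lies in $\cL$, and (1) follows.

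Now let $N$ be large and fix a word of length $N$ in $\cL$. There are $N^k$ choices for the positions of the $w^i$. These determine the $m^i$ and the automaton layer. They also determine each row of $\beta^i$, except for the one row per period on which the right side of (R2) vanishes identically, where there are two choices. So the word is carried by $N^k2^{k-1}K^{N^{k-1}}$ points, which proves (2).

Apart from the adjoined fixed point, a point of $P_N(Y)$ which is not regular is determined by the sequences $w^i$ and $m^i$, one column of each $\beta^i$ and one row of the automaton layer. So there are at most $C^N$ points which are not regular, where $C$ is computable and does not depend on $K$. Taking an integer $K\geqslant 2C$ gives (3).
\end{proof}

\begin{theorem}\label{thm:universal}
Let $d\geqslant4$. There is a choice of $(Y,g)$ for which the pair $(X,f)$ of Section~\ref{sec:periodic} has the following property. For every probability measure $\rho$ on $\R$ and every rational $\alpha\in[d/2,d-1)$, there is a sequence of primes $N\to\infty$ along which, on $P_N(X)$,
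$$N^{-\alpha}S^Nf\Rightarrow\begin{cases}\cN(0,\sigma^2)*\rho&\text{if }\alpha=d/2,\\ \rho&\text{if }\alpha>d/2.\end{cases}$$
\end{theorem}

\begin{proof}
Consider the pairs $(\theta,E)$, where $\theta\in(0,k)$ is rational and $E$ is a non-empty finite set of non-zero rationals. List them as $(\theta_j,E_j)_{j\geqslant1}$ so that each pair occurs infinitely often, the $j$-th pair is computable in time polynomial in $j$, and its numerators and denominators are $O(j)$. Given $n\geqslant 2$, put $j=\lfloor\log_2n\rfloor$. Let the words of length $n$ in $\cL$ be those with
$$\varepsilon=\operatorname{sign}t,\qquad \ell=\big\lfloor(|t|\,n^{\theta_j})^{1/k}\big\rfloor\leqslant n-1,\qquad t\in E_j .$$
The set $\cL$ is fast. Let $(Y,g)$ be given by Proposition~\ref{prop:Y}, recoded to nearest neighbor form.

Fix $(\theta,E)$. By Bertrand's postulate there are infinitely many primes $N$ whose index $\lfloor\log_2N\rfloor$ corresponds to this pair. For such $N$ large, the elements of $E$ give $|E|$ distinct words of length $N$. Since $N$ is prime, every regular point of $P_N(Y)$ carries one of them. By Proposition~\ref{prop:Y}, $N^{-\theta}S^Ng$ converges along these primes to the uniform measure on $E$.

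These uniform measures are dense among the probability measures on $\R$, and the set of subsequential limits is closed. So for each $\theta$, every probability measure is a limit of $\tau_NN^{-\theta}S^Ng$ along some sequence of odd primes. Take $\theta=\alpha-1\in(0,k)$. Then
$$N^{-\alpha}S^Nf=\tau_NN^{-\theta}(S^Ng)\circ\pi_N+N^{d/2-\alpha}R_N,$$
and Theorem~\ref{thm:sim}(1) finishes the proof.
\end{proof}

\begin{corollary}\label{cor:class}
Let $d\geqslant4$. A probability measure on $\R$ is a periodic limit law with exponent $d/2$, for some local function on some $\Z^d$ SFT with specification, if and only if it is a point mass or has a non-degenerate normal convolution factor.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{thm:local}. For sufficiency, use the scalar multiples of the function $f$ in Theorem~\ref{thm:universal}, including $0$.
\end{proof}

\begin{corollary}\label{cor:undec}
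Let $d\geqslant4$. No algorithm decides, given a $\Z^d$ SFT $X$ and an integer valued local function $f$, whether $N^{-d/2}(S^Nf-c_N)$ converges on $P_N(X)$ to a normal law for some constants $c_N$. This remains so under the promise that $X$ has specification and a unique, exponentially mixing measure of maximal entropy.
\end{corollary}

\begin{proof}
Given a Turing machine, let $\cL$ contain the word $\#\,0^{n-1}$ for every $n\geqslant2$. Let it also contain $\#\,{+}^{n-1}$ whenever the machine halts within $\log_2n$ steps. This set is fast. The systems $Y$ and $X$ are obtained effectively, and $f$ is integer valued up to an additive constant.

If the machine never halts, then $S^Ng=0$ on all regular points. By Proposition~\ref{prop:Y}(3) and both parts of Theorem~\ref{thm:sim}, the CLT holds. If it halts, then along the primes $S^Ng$ takes each of the values $0$ and $(N-1)^k$ with probability tending to $1/2$. In that case no centering makes $N^{-d/2}S^Nf$ tight.
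\end{proof}

\section{The decomposition of the variance}\label{sec:var}

The decomposition of variations in \cite{DSZ} contains a term attached to the periodic orbits and a covariance term. For the systems of Section~\ref{sec:periodic} there is an analogous splitting with no covariance term. For odd $N$, with all moments taken on $P_N(X)$, put
$$\Var_{\rm tot}:=\Var(S^Nf),\qquad \Var_{\rm loc}:=\E\Var(S^Nf\mid\pi_N),\qquad \Var_{\rm per}:=\Var\E(S^Nf\mid\pi_N).$$

\begin{theorem}
One has $\Var_{\rm tot}=\Var_{\rm loc}+\Var_{\rm per}$, where
$$\Var_{\rm loc}\sim\sigma^2N^d\sim\Var_\mu(S^Nf),\qquad \Var_{\rm per}=\tau_N^2N^2\,\Var_{P_N(Y)}(S^Ng).$$
\end{theorem}

\begin{proof}
The first identity is the law of total variance. The two terms are given by Theorem~\ref{thm:sim}(1), and the variance under $\mu$ by Proposition~\ref{prop:mme}.
\end{proof}

Thus the measure of maximal entropy accounts for the local term only. The periodic term can have the same order as the local one in every rank $d\geqslant2$. It has order $N^{2d-2}$ when $Y$ consists of two fixed points on which $g$ differs.

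\begin{remark}
(1) The construction uses arithmetic modulo $2$, and its effect disappears for even periods. We do not know whether specification, together with a unique and exponentially mixing measure of maximal entropy, always gives the CLT along the multiples of some fixed period.

(2) All systems in this paper have periodic points of every period. Whether strong irreducibility alone forces an SFT of rank $d\geqslant3$ to have a periodic point is a separate open problem (see \cite{Hoc25}), which we do not settle.
\end{remark}

\end{document}
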